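\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\mob}{\mbox{\rm m\"ob}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CT}{{\cal T}}
\newcommand{\CR}{{\cal R}}
\newcommand{\CK}{{\cal K}}
\newcommand{\CZ}{{\cal Z}}
\newcommand{\CX}{{\cal X}}
\newcommand{\bt}{{\bf t}}
\newcommand{\be}{{\bf e}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}

\title{{\Huge Counting Toric Quiver Theories:}\\[2mm]
Any Number of Terms in the Superpotential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanany and He counted the toric quiver theories with two terms in the superpotential. They asked for a generating function covering all numbers $(E,G,N_T)$ of fields, gauge groups and terms, and whether it is a Hilbert series. We answer both questions. The generating function is obtained in closed form, from explicit series in Schur and zonal polynomials. It holds in every genus and also records the degree of each term and the number of one-flavoured nodes. For fixed genus $g\geq1$ and fixed $N_T$, the theories form a basis of an ideal in the coordinate ring of one variety, of pure dimension $2N_T+4g-4$. We determine its components and Hilbert series, and hence the growth of the number of theories. Finally, we count all brane tilings with four terms by an explicit rational function.
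\end{abstract}

\newpage
\tableofcontents

\section{Introduction}
Quiver gauge theories with a toric superpotential are encoded by brane tilings. They describe D3-branes at toric Calabi-Yau 3-folds \cite{dimer} and, once the nodes carry Chern-Simons levels, M2-branes at toric Calabi-Yau 4-folds \cite{ABJM,M2}. Hanany and He \cite{HH} proposed to organise them by the number $E$ of fields, the number $G$ of nodes and the number $N_T$ of terms in the superpotential. For $N_T=2$ and $E=G+2$ they showed that the number of inequivalent theories is the coefficient of $t^{G-1}$ in
\begin{equation}\label{HH}
f(t)=\frac{1+t+t^3-t^4+t^5}{(1-t)(1-t^2)(1-t^3)(1-t^4)} \ ,
\end{equation}
which combines the Hilbert series of $\IC^3/S_3$ and $\IC^4/D_4$. They closed with two questions. Is there a tri-variate generating function for all $(E,G,N_T)$? If so, is it the Hilbert series of a variety?

Subsequent work has relied on lists. Hewlett and He \cite{HewHe} gave an algorithm which generates the quivers. Davey, Hanany and Pasukonis \cite{DHP} catalogued by computer the tilings with $N_T\leq6$ and no one-flavoured node, and Davey \cite{Davey} reached $N_T=8$. He also used Molien series to count the descendants of four individual tilings under doubling of edges. As \cite{DHP} points out, doubling the catalogued tilings does not produce every theory, so these results do not give the analogue of \eqref{HH} even for $N_T=4$. Small tilings of genus two were listed in \cite{CHS}.

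In combinatorics, tilings are known as hypermaps. Rooted hypermaps have been counted by genus \cite{Arq,KZ,GW}. So have hypermaps up to isomorphisms which preserve colours and orientation \cite{MN,GW}, and Mednykh \cite{Med} counted coverings with prescribed ramification. Ordinary maps up to reflection are treated in \cite{KO}. The count \eqref{HH} uses a different equivalence: it identifies $W$ with $-W$, which reflects the tiling {\em and} exchanges its colours. One must therefore count the tilings with such a symmetry, while controlling the degrees of the terms so that mass terms can be excluded. We know of no earlier formula for this, and deriving one is our main task. The key step is a character expansion for sums over involutions with fixed points, which extends a formula of Sommers and Khoruzhenko \cite{SK,FR}.

The paper is arranged as follows. Section \ref{s:perm} fixes the definitions. In Section \ref{s:count} we derive the generating function \eqref{main} for all $(E,G,N_T)$. In Section \ref{s:geom} we construct the variety of theories and find its Hilbert series \eqref{hilb}. Section \ref{s:four} gives the four-term successor \eqref{four} of \eqref{HH}, and Section \ref{s:conc} concludes. The two longer computations are carried out in the appendices.

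\section{Toric Quivers and Pairs of Permutations}\label{s:perm}
The toric condition says that each of the fields $X_1,\ldots,X_E$ occurs once in a positive term and once in a negative term. As in \cite{JRR}, the superpotential is then a pair of permutations $\sigma,\tau\in S_E$:
\begin{equation}
W=\sum_{(i_1\ldots i_k)\text{ cycle of }\sigma}\tr(X_{i_1}\cdots X_{i_k})
-\sum_{(i_1\ldots i_k)\text{ cycle of }\tau}\tr(X_{i_1}\cdots X_{i_k}) \ .
\end{equation}
Gauge invariance identifies the head of arrow $i$ with the tails of $\sigma i$ and $\tau i$, and we make no other identification. The nodes are thus the cycles of $\sigma\tau^{-1}$, and the length of a cycle is the number of flavours of the node. The quiver is connected when $\langle\sigma,\tau\rangle$ is transitive. The cycles of $\sigma$, $\tau$ and $\sigma\tau^{-1}$ are then the white vertices, black vertices and faces of a tiling of a surface of genus $g$, where
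\begin{equation}\label{euler}
G-E+N_T=2-2g \ .
\end{equation}
Ordinary brane tilings have $g=1$.

A {\bf signed theory} is a transitive pair up to simultaneous conjugation, that is, up to renaming the fields. A {\bf theory} is a signed theory up to the exchange $\sigma\leftrightarrow\tau$, which is $W\to-W$. A signed theory fixed by the exchange is {\bf symmetric}. A theory is {\bf admissible} if every term is at least cubic, as required in \cite{HewHe,DHP}, and there are equally many terms of each sign, $n=N_T/2$. Quivers are directed graphs, and we do not identify a theory with the one obtained by reversing all arrows. As in \cite{HH}, Chern-Simons levels are not counted and no $(3+1)$-dimensional consistency condition is imposed.

A one-flavoured node is a two-sided face. If $\sigma\neq\tau$, which always holds for $g\geq1$, we may collapse all such faces. The result is a {\bf skeleton} $\Sigma$: a theory with the same genus and number of terms and no one-flavoured node. This undoes the doubling of \cite{HH,DHP}, but we allow skeletons to have linear and quadratic terms. The original theory is $\Sigma(a)$, obtained by replacing edge $i$ by $a_i\geq1$ parallel edges. The vector $a$ is unique up to the group $\Aut\Sigma$ of permutations of the fields which preserve the superpotential of $\Sigma$ up to sign.

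A skeleton has $E\geq2G$, so \eqref{euler} gives
\begin{equation}\label{d}
E\leq d:=2N_T+4g-4 \ .
\end{equation}
Equality holds when all faces are squares, and we then call the skeleton {\bf maximal}. Every skeleton can be made maximal by adding diagonals to its faces. For $g=1$ and $N_T=2$ the only skeletons are the hexagon and the conifold tiling. Their groups are $S_3$ and $D_4$, so our definitions reproduce \eqref{HH}.

\section{A Counting for All Order Parameters}\label{s:count}
For a sequence $p=(p_1,p_2,\ldots)$ and a permutation $\pi$, let $p_\pi$ be the product of one factor $p_k$ for each $k$-cycle of $\pi$. We give the pair $(\sigma,\tau)$ the weight
\begin{equation}
x_\sigma\,y_\tau\,\bt_{\sigma\tau^{-1}} \ , \qquad \bt=(t_1,t,t,\ldots) \ .
\end{equation}
Thus $x_k$ and $y_k$ mark the positive and negative terms of degree $k$, $t_1$ marks the one-flavoured nodes, and $t$ marks the other nodes. All series are formal and graded by the number of fields.

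\subsection{Two Basic Series}
We use the notation of \cite{Mac} for partitions. Let $H_\lambda$ be the product of the hook lengths of $\lambda$, and let $2\mu=(2\mu_1,2\mu_2,\ldots)$. We write Schur functions $s_\lambda(p)$ and zonal polynomials $J_\mu(p)=p_1^{|\mu|}+\ldots$ as functions of the power sums. Frobenius' character formula evaluates our first series:
\begin{equation}\label{T}
\CT(p,p',N;v):=\sum_{m\geq0}\frac{v^m}{m!}\sum_{\pi,\pi'\in S_m}p_\pi\,p'_{\pi'}N_{\pi\pi'^{-1}}
=\sum_\lambda v^{|\lambda|}H_\lambda\,s_\lambda(p)s_\lambda(p')s_\lambda(N) \ .
\end{equation}

For the second, draw the 2-cycles of an involution as arcs. The arcs of two involutions $r,r'\in S_m$ together form closed loops and open paths, an isolated point counting as a path. Let $\langle r,r'\rangle$ be the product of $N_k$ for each loop through $2k$ points, $z_1$ for each isolated point, and $z$ for each longer path. Define
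\begin{equation}\label{Rdef}
\CR(p,N;v,z,z_1):=\sum_{m\geq0}\frac1{m!}\sum_{\substack{\pi,r\in S_m\\ r^2=1}}p_\pi\,v^{{\rm arcs}(r)}\,\langle r,\pi r\pi^{-1}\rangle \ .
\end{equation}
We prove in Appendix \ref{a:R} that
\begin{equation}\label{R}
\CR=\sum_{\kappa,\mu,\nu,\lambda}v^{|\mu|}z^{|\nu|-2|\mu|}(z_1-z)^{|\lambda|-|\nu|}\,
b_{\mu\kappa}\,\Phi(2\kappa,2\mu,\nu)\,\Phi(2\mu,\nu,\lambda)\,J_\kappa(N-1)\,s_\lambda(p) \ .
\end{equation}
The sum is over chains $2\kappa\subset2\mu\subset\nu\subset\lambda$ in which $\nu/2\kappa$ and $\lambda/2\mu$ are horizontal strips, and $N-1$ is the sequence $(N_k-1)$. The coefficients are
\begin{equation}\label{Phi}
\Phi(\alpha,\beta,\lambda)=\prod_{\substack{\square\in\beta/\alpha\\ \square'\in\lambda/\beta}}
\left(1+\frac1{c(\square')-c(\square)}\right) , \qquad
b_{\mu\kappa}=\frac{\prod_{\square\in\mu}(2a_\mu+l_\mu+\epsilon)}{\prod_{\square\in\kappa}(2a_\kappa+l_\kappa+\epsilon)} \ .
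\end{equation}
Here $c$, $a$ and $l$ are the content, arm and leg of a box. The number $\epsilon$ is 1 if the column of the box meets $\mu/\kappa$, and 2 otherwise. We shall also need the ratio
\begin{equation}\label{K}
\CK(p,N;v,z,z_1):=\CR(p,N;v,z,z_1)\,\CT(p,p,N;v)^{-1/2} \ .
\end{equation}

\subsection{Renaming the Fields}\label{s:plus}
Let $\CZ_+(x,y,\bt)$ count all pairs, connected or not, up to conjugation. We compute it by Burnside's lemma and a Fourier transform. The method is that of \cite{Med}, arranged so that it extends to the symmetric case.

Burnside's lemma tells us to average, over $h\in S_E$, the total weight of the pairs commuting with $h$. If $h$ has $m_\ell$ cycles of length $\ell$, its centraliser is $\prod_\ell\IZ_\ell\wr S_{m_\ell}$. Hence $\CZ_+$ is a product over $\ell$. In the $\ell$-th factor the fields are $(i,\theta)\in\{1,\ldots,m\}\times\IZ_\ell$, with $h(i,\theta)=(i,\theta+1)$, and we sum with prefactor $1/(\ell^mm!)$ over $m$ and over
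\[
\sigma(i,\theta)=(\pi i,\theta+a_i) \ , \qquad \tau(i,\theta)=(\pi'i,\theta+a'_i) \ .
\]
Call $\eta=\sum a_i$, summed along a cycle of $\pi$, the holonomy of that cycle. A $k$-cycle whose holonomy has order $\delta$ lifts to $\ell/\delta$ cycles of length $k\delta$. With $\omega=e^{2\pi\sqrt{-1}/\ell}$, its weight is therefore
\begin{equation}\label{fourier}
x_{k\delta}^{\ell/\delta}=\sum_{j\in\IZ_\ell}x^{[\ell,j]}_k\omega^{j\eta} \ , \qquad\mbox{where}\quad
x_k^{[\ell,j]}:=\frac1\ell\sum_{\delta'|\ell}C_{\delta'}(j)\,x_{k\delta'}^{\ell/\delta'} \ .
\end{equation}
The Ramanujan sum $C_\delta(j)$ is the sum of the $j$-th powers of the primitive $\delta$-th roots of unity, and is even in $j$. We use the notation $[\ell,j]$ for any sequence.

Expand all three weights in this way. This assigns labels $K,K',L\in\IZ_\ell$ to the cycles of $\pi$, $\pi'$ and $\pi\pi'^{-1}$, and we may choose their signs so that the exponent of $\omega$ is
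\[
\sum_i\big[K(i)a_i-K'(i)a_i'-L(\pi i)(a_i-a'_i)\big] \ .
\]
The sum over $a$ and $a'$ vanishes unless $K=K'=L$, in which case it is $\ell^{2m}$. The common label splits the $m$ points into blocks preserved by $\pi$ and $\pi'$, and each block contributes a copy of \eqref{T}. Thus
\begin{equation}\label{Zp}
\CZ_+=\prod_{\ell\geq1}\ \prod_{j=0}^{\ell-1}\CT\big(x^{[\ell,j]},y^{[\ell,j]},\bt^{[\ell,j]};\ell\big) \ .
\end{equation}

\subsection{The Sign of the Superpotential}\label{s:minus}
Now let $\CZ_{\rm sym}$ count the classes of pairs, connected or not, which are fixed by the exchange. Put
\begin{equation}
w_k=x_ky_k \ , \qquad N=(t_1^2,t^2,t^2,\ldots) \ .
\end{equation}
For such a pair, the permutations $\gamma$ which exchange $\sigma$ and $\tau$ form a coset of its centraliser. So $\CZ_{\rm sym}$ is the sum, with prefactor $1/E!$, over all $\gamma$ and all $\sigma$ commuting with $h=\gamma^2$, where $\tau=\gamma\sigma\gamma^{-1}$. It again factorises over the cycle length $\ell$ of $h$. We keep $\sigma$ as above and write
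\[
\gamma(i,\theta)=(ri,\theta+b_i) \ , \qquad r^2=1 \ , \qquad b_i+b_{ri}=1 \ .
\]
The involution $r$ can have fixed points only if $\ell$ is odd. For each possible $r$ there are $\ell^{{\rm arcs}(r)}$ choices of $b$.

We have $\sigma\tau^{-1}=\gamma'\gamma^{-1}$, where $\gamma'=\sigma\gamma\sigma^{-1}$ lies over $r'=\pi r\pi^{-1}$ and has shifts $b'_{\pi i}=b_i-a_i+a_{ri}$. The nodes thus lie over the cycles $C$ of $r'r$, and $C$ has holonomy $\sum_{i\in rC}(b'_i-b_i)$. A path of $(r,r')$ through $k$ points is a single such cycle. Its holonomy vanishes, since $2\sum b_i=k=2\sum b_i'$ and $\ell$ is odd. Its weight is therefore $t_1^\ell$ if $k=1$ and $t^\ell$ otherwise. A loop through $2k$ points consists of two cycles $C$ and $rC$. Their holonomies are opposite, since $\sum b_i=k=\sum b'_i$ on the loop. Its weight is therefore
\[
\sum_{j\in\IZ_\ell}N_k^{[\ell,j]}\,\omega^{\,j\sum_{i\in C}(b'_i-b_i)} \ .
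\]

Record the term $j$ by a function $L$ equal to $j$ on $C$ and $-j$ on $rC$, and set $L=0$ on paths. Let $V$ be the union of one cycle $C$ from each loop. Expand $w_\sigma$ with labels $K$ as before. The exponent of $\omega$, which does not depend on the choice of $V$, is
\[
\sum_i\big[K(i)-L(\pi i)\big]a_i+\sum_{i\in\pi^{-1}V}L(\pi i)\,b_i-\sum_{i\in V}L(i)\,b_i \ .
\]
The sum over $a$ forces $L=K$ and cancels the prefactor $\ell^{-m}$. Where $L\neq0$, each of $V$ and $\pi^{-1}V$ contains one end of every arc of $r$. Since $L(ri)=-L(i)$ and $b_i+b_{ri}=1$, the remaining exponent is
\begin{equation}\label{phase}
-\sum_{i\in V\setminus\pi^{-1}V}L(i) \ ,
\end{equation}
which is independent of $b$. The value of $\pm L$ splits the points into blocks preserved by $\pi$ and $r$. There are three kinds.
\begin{enumerate}
\item The block $L=0$ has no phase. It gives $\CR(w^{[\ell,0]},N^{[\ell,0]};\ell,t^\ell,t_1^\ell)$ for odd $\ell$. For even $\ell$ the last two arguments are zero.
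\item On the block $L=\pm j$, with $0<j<\ell/2$, choose $V=\{L=j\}$. Then $\pi$ preserves $V$ and there is no phase. The involution $r$ identifies $V$ with the other half of the block, so $\pi$ becomes a pair of permutations of $V$. The loops are the cycles of their quotient. We obtain $\CT(w^{[\ell,j]},w^{[\ell,j]},N^{[\ell,j]};\ell)$.
\item On the block $L=\ell/2$, let $\rho$ be the product of the 2-cycles of $r$ on which $V$ and $\pi^{-1}V$ differ. By \eqref{phase} the phase is the sign of $\rho$. Now $\pi_1=\pi\rho$ preserves $V$ and $r'r=\pi_1(r\pi_1^{-1}r)$. So $\pi_1$ has the same sign as the restriction of $r'r$ to $V$, namely $(-1)^{\rm arcs+loops}$. As the block has even size, the phase is
\begin{equation}\label{sign}
(-1)^{{\rm cycles}(\pi)+{\rm arcs}+{\rm loops}} \ .
\end{equation}
We obtain $\CR(-w^{[\ell,\ell/2]},-N^{[\ell,\ell/2]};-\ell,0,0)$.
\end{enumerate}
Divide the product of all these factors by $\CZ_+(w,w,N)^{1/2}$. The blocks of the second kind cancel. Moreover $\CT$ is unchanged when all four of its arguments change sign, because the signs of $\pi$, $\pi'$ and $\pi\pi'^{-1}$ multiply to 1. Hence $\CZ_{\rm sym}=\CZ_+(w,w,N)^{1/2}\CZ_-$, with
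\begin{equation}\label{Zm}
\begin{split}
\CZ_-={}&\prod_{\ell\ {\rm odd}}\CK\big(w^{[\ell,0]},N^{[\ell,0]};\ell,t^\ell,t_1^\ell\big)\\
&\times\prod_{\ell\ {\rm even}}\CK\big(w^{[\ell,0]},N^{[\ell,0]};\ell,0,0\big)\,
\CK\big(-w^{[\ell,\ell/2]},-N^{[\ell,\ell/2]};-\ell,0,0\big) \ .
\end{split}
\end{equation}

\subsection{The Generating Function}
It remains to extract the connected quivers, which is done by plethystics \cite{pleth}. Let $A$ count the signed theories and $B$ the symmetric ones, so that theories are counted by $F=(A+B)/2$. Let $\psi_k$ raise each of the variables $x_i,y_i,t_1,t$ to the power $k$. A class of pairs is a multiset of signed theories, so $\log\CZ_+=\sum_k\psi_kA/k$.

A multiset fixed by the exchange is made of symmetric signed theories and of couples of distinct signed theories which are exchanged with each other. The couples are counted by $\frac12[A(w,w,N)-\psi_2B]$. Therefore
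\[
\log\CZ_{\rm sym}=\sum_{k\geq1}\frac{\psi_kB}{k}-\sum_{k\geq1}\frac{\psi_{2k}B}{2k}+\frac12\log\CZ_+(w,w,N) \ ,
\]
that is, $\log\CZ_-=\sum_{k\ {\rm odd}}\psi_kB/k$. Inverting both relations with the M\"obius function $\mob(k)$ gives our main result:
\begin{quote}
{\em The inequivalent connected toric quiver theories of all genera, each with weight $\frac12(x_\sigma y_\tau+x_\tau y_\sigma)\bt_{\sigma\tau^{-1}}$, have the generating function
\begin{equation}\label{main}
F=\sum_{k\geq1}\frac{\mob(k)}{2k}\,\psi_k\log\CZ_+
+\sum_{k\ {\rm odd}}\frac{\mob(k)}{2k}\,\psi_k\log\CZ_- \ ,
\end{equation}
where $\CZ_\pm$ are the products \eqref{Zp} and \eqref{Zm}. In particular, set $t_1=t$, set $x_k=y_k=0$ for $k\leq2$, and set $x_k=u\xi q^k$, $y_k=u/\xi$ for $k\geq3$. Then the number of admissible theories with order parameters $(E,G,N_T)$ is the coefficient of $q^Et^Gu^{N_T}\xi^0$.}
\end{quote}
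Each coefficient involves only partitions of size at most $E$, and no quiver has to be generated. The brane tilings are the terms with $E=G+N_T$. Taking $t_1=0$ instead counts, for every $N_T$ and under the equivalence of Section \ref{s:perm}, the tilings without one-flavoured nodes studied in \cite{DHP,Davey}.

\paragraph{An Illustration with Five Fields:}
Let us extract the coefficient of $x_5y_5$ at $t_1=t$. Only $\ell=1$ and $\ell=5$ contribute. From \eqref{T} and \eqref{R} the contributions to $A$ and $B$ are, respectively,
\begin{align*}
\tfrac15(t^5+15t^3+8t)+\tfrac15(4t^5+12t)&=t^5+3t^3+4t \ ,\\
\tfrac15(t^5+15t^3+10t)+\tfrac45t^5&=t^5+3t^3+2t \ .
\end{align*}
Their mean is $t^5+3t^3+3t$. The first term is the planar theory $\sigma=\tau$, with $W=0$. The second gives the three models with five fields and three nodes found in \cite{HH}. The third gives three models of genus two.

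\section{The Variety of Quiver Theories}\label{s:geom}
We turn to the second question. Fix $g\geq1$ and $N_T=2n$, and let $f_{g,n}(q)$ count the admissible theories with weight $q^E$. It is read off from \eqref{main}. We shall glue the orbifolds of the individual skeletons into one variety, much as coordinate subspaces are glued in a Stanley-Reisner ring.

\subsection{Multiplying Theories}
Higgsing an arrow between two distinct nodes deletes an edge of the tiling and merges two faces. We may thus Higgs any set of arrows which forms a forest in the underlying graph of the quiver. This preserves $g$. It preserves $N_T$, since the arrows of a term contain a cycle and cannot all be deleted. It also takes skeletons to skeletons, since nodes with $k$ and $k'$ flavours merge into one with $k+k'-1$.

Let $\Sigma$ be a maximal skeleton with $n$ terms of each sign. It has $d$ fields. We extend the notation $\Sigma(a)$ to vectors $a\in\IZ_{\geq0}^d$ whose zero entries form a forest, by Higgsing that forest. Call such a vector {\em allowed} if $\Sigma(a)$ is admissible. If $b$ is allowed and $a\geq b$ entry by entry, then $a$ is allowed.

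Consider the following ring, with one factor for each maximal skeleton, and in it one element for each admissible theory $\Theta$:
\begin{equation}
P=\prod_\Sigma\IC[\xi_1,\ldots,\xi_d]^{\Aut\Sigma} \ , \qquad
m_\Theta=\Big(\sum_{a:\ \Sigma(a)=\Theta}\xi^a\Big)_\Sigma \ .
\end{equation}
The degree of $m_\Theta$ is the number of fields of $\Theta$. It is non-zero, because the skeleton of $\Theta$ can be made maximal. Different theories involve different monomials. So the $m_\Theta$ are a basis of a graded subspace $I\subset P$ with Hilbert series $f_{g,n}$.

Let $e_1,\ldots,e_d\in P$ be the elementary symmetric polynomials, taken in all factors at once, and put $\Lambda=\IC[e_1,\ldots,e_d]$. The coefficient of $\xi^a$ in the $\Sigma$-component of $m_\Theta m_{\Theta'}$ is the number of splittings $a=b+b'$ with $\Sigma(b)=\Theta$ and $\Sigma(b')=\Theta'$. It vanishes unless $a$ is allowed. If $a$ is allowed, the theory $\Sigma(a)$ determines its own skeleton and multiplicities, which are $\Sigma$ with the zero entries Higgsed and the non-zero entries of $a$. These data determine the number of splittings, since a set of arrows containing a given forest is a forest exactly when it becomes one on contracting the given forest. So the coefficient depends only on $\Sigma(a)$, and $m_\Theta m_{\Theta'}\in I$.

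The same argument, with $b'$ a vector of $k$ ones and $d-k$ zeros, gives $e_km_\Theta\in I$. Hence
\begin{equation}
R=\Lambda+I
\end{equation}
is a graded subring of $P$, and $I$ is an ideal of $R$. We set $\CX_{g,n}={\rm Spec}\,R$.

\subsection{Components, Hilbert Series and Growth}
The ring $P$ is normal and is a finite $\Lambda$-module. So $R$ is reduced and finitely generated, and $I$ is a finite $\Lambda$-module. Every vector $a$ with all entries at least 3 is allowed, and $m_{\Sigma(a)}$ is then the orbit sum of $\xi^a$ in the single factor $\Sigma$. Therefore
\begin{equation}\label{sandwich}
e_d^3P\subset I\subset R\subset P \ .
\end{equation}
As $e_d$ is not a zero divisor, $P$ is the normalisation of $R$.

For a maximal skeleton $\sigma\tau^{-1}$ is an involution without fixed points. Regarding its 2-cycles as edges, the pair $(\sigma,\tau)$ is an ordinary map of genus $g$ with $n$ vertices and $n$ faces. Let $M_{g,n}$ be the number of rooted maps of this kind \cite{WL}. There are $(d-1)!\,M_{g,n}$ such pairs, so
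\[
\sum_\Sigma\frac1{|\Aut\Sigma|}=\frac{(d-1)!\,M_{g,n}}{2\,d!}=\frac{M_{g,n}}{2d} \ .
\]
Almost all monomials of large degree $E$ have distinct exponents. Hence the degree $E$ part of $P$ has dimension asymptotic to this sum times $E^{d-1}/(d-1)!$. By \eqref{sandwich}, so has that of $I$.

Finally let $n\geq2$. Adding $n-1$ contractible loops and $n-1$ pendant edges to a map with one vertex and one face shows that some maximal skeleton has a linear term. The field in that term has exponent at least 3 in every allowed monomial. By symmetry, any element of $\Lambda\cap I$ is then divisible by $e_d^3$. With \eqref{sandwich} this gives $R/I=\Lambda/(e_d^3)$. We have shown:
\begin{quote}
{\em The admissible theories of genus $g\geq1$ with $2n$ terms form a basis of an ideal in the coordinate ring of an affine cone $\CX_{g,n}$ of pure dimension $d=4(n+g-1)$. The cone has one irreducible component for each maximal skeleton $\Sigma$, with normalisation $\IC^d/\Aut\Sigma$. The series $f_{g,n}$ is a polynomial divided by $\prod_{i=1}^d(1-q^i)$, and for $n\geq2$ the Hilbert series of the cone is
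\begin{equation}\label{hilb}
H(\CX_{g,n};q)=f_{g,n}(q)+\frac{1-q^{3d}}{\prod_{i=1}^d(1-q^i)} \ .
\end{equation}
As $E\to\infty$, the number of theories with $E$ fields is asymptotic to
\begin{equation}\label{growth}
\frac{M_{g,n}}{2\,d!}\,E^{d-1} \ .
\end{equation}}
\end{quote}
On the torus, $M_{1,n}=1,\,167,\,24164$ for $n=1,2,3$.

It is necessary to fix $N_T$ here. Since $d$ is unbounded, \eqref{growth} shows that the total number of brane tilings with $E$ fields outgrows every polynomial. The tri-variate function as a whole is therefore not the Hilbert series of any variety.

For $g=n=1$ a vector is allowed when it has at most one zero, so $\Lambda\cap I=(e_3,e_4)$. The two orbifolds of \cite{HH} now belong to a single irreducible 4-fold, and \eqref{HH} simplifies:
\begin{equation}\label{H11}
H(\CX_{1,1};q)=q^3f(q)+\frac1{(1-q)(1-q^2)}=\frac{1+q^6+q^8}{(1-q)(1-q^2)(1-q^3)(1-q^4)} \ .
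\end{equation}

One may wish to keep only the tilings in which every edge lies in a perfect matching. Deleting any one white and one black vertex from such a graph leaves a graph with a perfect matching \cite[Theorem 4.1.1]{LP}, so the property survives the addition of edges. These tilings thus span an ideal of $R$ as well, and their generating function is rational with the same denominator.

\section{Four Terms in the Superpotential}\label{s:four}
Let us make the first case beyond \eqref{HH} explicit. We take $g=1$ and $N_T=4$, so that $E=G+4$, and restrict $A$ and $B$ to admissible theories of this kind with weight $q^E$. Only a few types of symmetry can occur. We sum over them in Appendix \ref{a:four} and find
\begin{align}
A&=\frac{q^6(12+80q+47q^2+24q^3+4q^4)}{8(1-q)^8}+\frac{q^6(4+13q^2+4q^4)}{8(1-q^2)^4}+\frac{q^8}{2(1-q^4)^2} \ ,\label{A4}\\
B&=\frac{q^6(2+4q+5q^2-2q^4-11q^5+7q^6+2q^7-2q^8)}{(1-q)^2(1-q^2)^4}+\frac{q^8}{(1-q^4)^2} \ .\label{B4}
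\end{align}
Averaging the two, we obtain:
\begin{quote}
{\em The number of inequivalent brane tilings with $G$ gauge groups and with two positive and two negative terms, all at least cubic, is the coefficient of $t^G$ in
\begin{equation}\label{four}
\begin{split}
&\frac{t^2(12+80t+47t^2+24t^3+4t^4)}{16(1-t)^8}+\frac{t^2(4+13t^2+4t^4)}{16(1-t^2)^4}+\frac{3t^4}{4(1-t^4)^2}\\
&\qquad+\frac{t^2(2+4t+5t^2-2t^4-11t^5+7t^6+2t^7-2t^8)}{2(1-t)^2(1-t^2)^4}\\[1mm]
&=2t^2+15t^3+86t^4+326t^5+1039t^6+2771t^7+6635t^8+\ldots
\end{split}
\end{equation}}
\end{quote}
The leading pole is $\frac{167}{16}(1-t)^{-8}$, as \eqref{growth} requires. Of the two models with $G=2$, one is the two-hexagon tiling. The other arises from the single hexagon by cutting an edge into three and doubling the middle piece. Its skeleton has mass terms, so it is not a descendant of any tiling in \cite{DHP}.

\section{Conclusions and Outlook}\label{s:conc}
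We have extended the count of \cite{HH} from two terms on the torus to any number of terms in any genus. The answer is \eqref{main}. At fixed genus $g\geq1$ and fixed $N_T$, the count of admissible theories is the Hilbert series of an ideal on a variety glued from orbifolds, whereas no variety can accommodate all $N_T$ at once.

Some questions remain. Our formulae keep charge-conjugate theories apart unless they are isomorphic. Identifying them requires an analogue of \eqref{R} for three involutions. We have also counted Lagrangians, and have not divided by toric duality. Lastly, the positive numerator in \eqref{H11} invites the question of which $\CX_{g,n}$ are Cohen-Macaulay.

\appendix
\section{Summing over Involutions}\label{a:R}
Here we prove \eqref{R}. By Wick's theorem, for $v=1$, $z_1=z$ and all $N_k=N$ the coefficient of $s_\lambda(p)$ is the average of a Schur function over real Gaussian $N\times N$ matrices, shifted by $z$ times a projector of rank one. The unshifted case is the result of \cite{SK,FR}.

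Take spaces $U'\subset U=U'\oplus\IC\be\subset\hat U=U\oplus\IC\be_0$ with compatible orthonormal bases and $\dim U'$ large. Let $\Omega=\sum\be_i\otimes\be_i$, summed over the basis of $U$. Let $\Delta$ be real and diagonal on $U'$ and fix $\be$ and $\be_0$; it acts on every factor of a tensor. Both sides of \eqref{R} are polynomial in each degree, so we may assume $z_1>z>0$ and $N_k=\tr_U\Delta^{2k}$. Put $\bu=\sqrt z\,\be+\sqrt{z_1-z}\,\be_0$.

To an involution $r$ attach the tensor $\bv_r$ with $\Omega$ on each arc and $\bu$ on each fixed point. Contracting indices gives $\langle r,\pi r\pi^{-1}\rangle=\langle\bv_r,\Delta\pi\bv_r\rangle$. Now $p_\pi=\sum_\lambda\chi^\lambda(\pi)s_\lambda$, and $P_\lambda=H_\lambda^{-1}\sum_\pi\chi^\lambda(\pi)\pi$ projects onto the copies of the Specht module $S^\lambda$. There are $m!/(2^kk!f!)$ involutions with $k$ arcs and $f$ fixed points. So the coefficient of $v^ks_\lambda$ in \eqref{Rdef} is
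\begin{equation}\label{coef}
\frac{H_\lambda}{2^kk!\,f!}\big\langle\Omega^{\otimes k}\otimes\bu^{\otimes f},\,
P_\lambda\Delta(\Omega^{\otimes k}\otimes\bu^{\otimes f})\big\rangle \ , \qquad f=|\lambda|-2k \ .
\end{equation}
Below, $P_\beta$ acts on the first $|\beta|$ factors and $\Sym_f$ symmetrises the last $f$.

\paragraph{An Overlap:}
By Pieri's rule, the skew module $S^{\lambda/\alpha}$ has an invariant vector only if $\lambda/\alpha$ is a horizontal strip, and this vector is then unique up to scale. Call the unit invariant vector $\zeta_{\lambda/\alpha}$ and let $m=|\lambda/\alpha|$. In Young's orthogonal form \cite{JK}, the transposition $(i,i+1)$ sends a standard tableau $T$ to $\delta^{-1}T+\sqrt{1-\delta^{-2}}\,T'$. Here $\delta=c_{i+1}-c_i$ is the difference of contents and $T'$ has the two entries exchanged. Invariance forces $\zeta_{T'}^2/\zeta_T^2=(1-1/\delta)/(1+1/\delta)$ for the components, whence
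\[
\zeta_T^2=\frac1{m!}\prod_{i<j}\left(1+\frac1{c_j-c_i}\right) \ .
\]
To check the normalisation, note that the product vanishes for non-standard orderings of the boxes. Its sum over all orderings is $m!$, since antisymmetrising $\prod_{i<j}(c_j-c_i+1)$ kills all but the top degree.

Now fix $\alpha\subset\beta\subset\lambda$. The part of $\zeta_{\lambda/\alpha}$ supported on tableaux passing through $\beta$ is a multiple of $\zeta_{\beta/\alpha}\otimes\zeta_{\lambda/\beta}$. Summing over the orderings within each of the two pieces gives
\begin{equation}\label{overlap}
\big|\langle\zeta_{\lambda/\alpha},\,\zeta_{\beta/\alpha}\otimes\zeta_{\lambda/\beta}\rangle\big|^2
=\binom{|\lambda/\alpha|}{|\lambda/\beta|}^{-1}\Phi(\alpha,\beta,\lambda) \ .
\end{equation}

\paragraph{Appending Copies of $\be$:}
Let $U_{\beta\alpha}$ be the part of $P_\beta U^{\otimes|\beta|}$ of type $\alpha$ under $GL(U')$. By Schur-Weyl duality and the branching rule, it is irreducible under $S_{|\beta|}\times GL(U')$ if $\beta/\alpha$ is a horizontal strip, and zero otherwise. For $\bw\in U_{\beta\alpha}$ and $j=|\nu/\beta|$, the tensor $P_\nu(\bw\otimes\be^{\otimes j})$ lies in $U_{\nu\alpha}$. It thus vanishes unless $\nu/\alpha$ is a horizontal strip. In that case we claim
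\begin{equation}\label{adde}
\|P_\nu(\bw\otimes\be^{\otimes j})\|^2=j!\,\frac{H_\beta}{H_\nu}\,\Phi(\alpha,\beta,\nu)\,\|\bw\|^2 \ .
\end{equation}

By Schur's lemma the ratio of the two norms is constant. To find it, put $i=|\beta/\alpha|$ and take $\bw=P_\beta(\xi\otimes\be^{\otimes i})$, where $\xi$ runs over an orthonormal basis of one copy of $S^\alpha$ in $U'^{\otimes|\alpha|}$. With $\eta=\xi\otimes\be^{\otimes(i+j)}$, the left side of \eqref{adde} is
\[
\langle\eta,P_\nu P_\beta\eta\rangle=\frac1{H_\nu}\sum_\pi\tr_{S^\nu}(P_\beta\pi^{-1})\,\langle\eta,\pi\eta\rangle \ .
\]
Only $\pi=(\pi_1,\pi_2)\in S_{|\alpha|}\times S_{i+j}$ contribute, and the average of $\langle\eta,\pi\eta\rangle$ over $\xi$ is $\chi^\alpha(\pi_1)/\dim S^\alpha$. By \eqref{overlap}, the average of the left side is therefore
\[
\frac{H_\alpha\,(i+j)!}{H_\nu\dim S^\alpha}\tr_{S^\nu}(P_\beta P_\alpha\Sym_{i+j})
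=\frac{H_\alpha}{H_\nu}\,i!\,j!\,\Phi(\alpha,\beta,\nu) \ .
\]
The case $j=0$ shows that the average of $\|\bw\|^2$ is $i!\,H_\alpha/H_\beta$. This proves \eqref{adde}.

\paragraph{Appending Copies of $\bu$:}
For $\bw\in U_{\beta\alpha}$ expand
\[
\bw\otimes\bu^{\otimes f}=\sum_{i,\nu}\binom fi z^{(f-i)/2}(z_1-z)^{i/2}\,\Sym_f(\bw_\nu\otimes\be_0^{\otimes i}) \ ,
\qquad \bw_\nu=P_\nu(\bw\otimes\be^{\otimes(f-i)}) \ .
\]
The terms have different types $\nu$ under $GL(U)$, so their images under $P_\lambda$ are orthogonal. Apply \eqref{adde} to $U\subset\hat U$. It shows that $P_\lambda(\bw_\nu\otimes\be_0^{\otimes i})$ has squared norm $i!\,(H_\nu/H_\lambda)\|\bw_\nu\|^2$ if $\lambda/\nu$ is a horizontal strip, and vanishes otherwise. Within the copies of $S^\lambda$, this tensor lies in $S^\beta\otimes\zeta_{\nu/\beta}\otimes\zeta_{\lambda/\nu}$. So $\Sym_f$ kills it unless $\lambda/\beta$ is a horizontal strip. In that case, by \eqref{overlap}, it multiplies the squared norm by $\binom fi^{-1}\Phi(\beta,\nu,\lambda)$. Using \eqref{adde} for $\|\bw_\nu\|^2$, we get
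\begin{equation}\label{addu}
\|P_\lambda(\bw\otimes\bu^{\otimes f})\|^2=f!\,\frac{H_\beta}{H_\lambda}\,\|\bw\|^2
\sum_\nu z^{|\nu/\beta|}(z_1-z)^{|\lambda/\nu|}\,\Phi(\alpha,\beta,\nu)\,\Phi(\beta,\nu,\lambda) \ ,
\end{equation}
where $\nu/\alpha$ and $\lambda/\beta$ are horizontal strips.

\paragraph{The Arcs:}
Decompose $\Omega^{\otimes k}=\sum\bw_{\beta\alpha}$ with $\bw_{\beta\alpha}\in U_{\beta\alpha}$. There are no cross terms in \eqref{coef}, because $P_\beta$ and the isotypic projectors of $GL(U')$ commute with $P_\lambda$ and $\Delta$. We need three standard facts from \cite[VI.10, VII.2--3]{Mac}.
\begin{enumerate}
\item The polynomial representation $\beta$ of the general linear group has a vector fixed by the orthogonal group only if $\beta=2\mu$. That vector is unique up to scale, and its matrix coefficient at $\Delta$ is proportional to $J_\mu$ evaluated on the eigenvalues of $\Delta^2$.
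\item $p_1^k=2^kk!\sum_{|\mu|=k}J_\mu(p)/H_{2\mu}$.
\item Adjoining an eigenvalue 1 gives the branching rule $J_\mu(N)=\sum_\kappa b_{\mu\kappa}J_\kappa(N-1)$, summed over horizontal strips $\mu/\kappa$.
\end{enumerate}
Since $\langle\Omega^{\otimes k},\Delta\Omega^{\otimes k}\rangle=N_1^k$, the first two facts show that $P_{2\mu}\Omega^{\otimes k}$ has matrix coefficient $2^kk!\,J_\mu(N)/H_{2\mu}$. The first fact for $U'$, together with the third, then shows that only $\alpha=2\kappa$ occurs and that
\[
\langle\bw_{2\mu,2\kappa},\Delta\bw_{2\mu,2\kappa}\rangle=\frac{2^kk!}{H_{2\mu}}\,b_{\mu\kappa}\,J_\kappa(N-1) \ .
\]
Insert this and the polarised form of \eqref{addu} into \eqref{coef}. All factorials and hook products cancel, and \eqref{R} follows.

\section{The Four-Term Tilings in Detail}\label{a:four}
In this appendix a {\em weighted} count gives each object the inverse of the order of its automorphism group. We write
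\[
Y=\frac q{1-q} \ , \qquad Y_2=\frac{q^2}{1-q^2} \ , \qquad D=q\frac{\partial}{\partial q} \ .
\]
The series $A$ is the weighted count of signed theories with a chosen automorphism. The series $B$ is the weighted count of those with a chosen exchange $\gamma$.

\subsection{The Trivial Automorphism}
Let $T_{ab}(q)$ be the weighted count of signed theories of genus one with $a$ white and $b$ black vertices of any degrees. Passing to skeletons shows that it is a linear combination of the $Y^e$ with $a+b<e\leq2(a+b)$. The coefficients of $DT_{ab}$ are the known numbers of rooted toroidal hypermaps \cite{Arq,GW}. They begin $1,5$ for $(a,b)=(1,1)$; $5,40,175$ for $(1,2)$; and $40,456,2695,11199$ for $(2,2)$. Hence
\begin{gather*}
T_{11}=\tfrac13Y^3+\tfrac14Y^4 \ , \qquad T_{12}=\tfrac54Y^4+3Y^5+\tfrac53Y^6 \ ,\\
T_{22}=8Y^5+36Y^6+49Y^7+\tfrac{167}8Y^8 \ .
\end{gather*}
By the first two Virasoro constraints \cite[\S2.1]{KZ}, the counts with a marked white vertex of degree one or two are, respectively,
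\begin{equation}\label{vir}
qDT_{a-1,b} \ , \qquad
\tfrac12q(1+q)DT_{a-1,b}+\tfrac12q^2D(T_{a-1,b-1}-T_{a-2,b}) \ ,
\end{equation}
where $T_{ab}=0$ if $ab=0$.

Call a vertex short if its degree is at most two. Since $E\geq5$, at most one vertex of each colour is short. We subtract from $T_{22}$ twice the sum of the two series \eqref{vir}, and add back the tilings with a short vertex of each colour. These are of four types.
\begin{enumerate}
\item Two leaves give $q^2D^2T_{11}$.
\item A leaf and a bivalent vertex give $q(D-2)[q(1+q)DT_{11}]+2q^2DT_{11}$, both colourings included. In the second term the leaf is attached to the bivalent vertex, and in the first it is not.
\item Two adjacent bivalent vertices subdivide an edge and give $q^2DT_{11}$.
\item Two non-adjacent bivalent vertices amount to adding one loop at each vertex of a two-term tiling with $m=E-4$ edges. Call the weighted number of these $\nu_m$.
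\end{enumerate}
In the last case, suppose first that the two-term tiling has genus one. The loops must then be non-crossing chords of its faces. A face with $2k$ sides has $k(k+1)/2$ chords of each colour. A hexagon contains 6 crossing pairs and a square contains 1. Suppose next that it is planar, so that it consists of $m$ two-sided faces and has weight $1/m$. Either one loop joins two faces and the other stays in one corner, or both loops join the same two faces. This gives $(2m+1)\binom m2$ choices. Altogether
\[
\nu_m=\tfrac13\tbinom{m-1}2\big[(m+3)^2-6\big]+\tfrac14\tbinom{m-1}3\big[(m+2)^2-2\big]+\tfrac12(2m+1)(m-1) \ .
\]
With $\alpha_m=[q^m]DT_{11}$ and $\beta_m=[q^m]DT_{12}$, the weighted number of admissible signed theories with $E\geq5$ fields is therefore
\[
[q^E]T_{22}-3\beta_{E-1}-\beta_{E-2}+(2E-3)\alpha_{E-2}+(E-3)\alpha_{E-3}+\nu_{E-4} \ .
\]
This is a polynomial of degree 7 in $E$. Its values at $E=5,\ldots,12$, multiplied by 8, are
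\[
0,\ 12,\ 176,\ 1119,\ 4720,\ 15448,\ 42440,\ 102486 \ .
\]
They determine the first term of \eqref{A4}.

\subsection{Translations and Rotations}
We use the quotient method of \cite{MN}. An automorphism of order $\ell$ gives a tiling of an orbifold, with cone points at distinct vertices or faces. Each orbifold contributes the weighted count of its tilings, with $q^\ell$ per edge, times $\varepsilon/\ell$. Here $\varepsilon$ is the number of surjections from its fundamental group to $\IZ_\ell$ which preserve the orders of the cone points.

The cyclic quotients of the torus are the torus and the spheres with cone points $(2,2,2,2)$, $(2,4,4)$, $(3,3,3)$ and $(2,3,6)$. The last two cannot give two vertices of each colour. For the others, note that a planar tiling with one black and two white vertices is determined by the two white degrees.

For translations, $\ell=2$ and $\varepsilon=3$. They give $\frac32T_{11}(q^2)$.

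For $(2,2,2,2)$, $\ell=2$ and $\varepsilon=1$. Each colour appears in the quotient either as one ordinary vertex, or as two cone points of degree at least two. The remaining cone points lie in faces. If both colours are ordinary, the count is $\sum_m\frac1m\binom m4q^{2m}=\frac14Y_2^4$. If just one is, it is $\sum_{m\geq4}(m-3)\binom{m-1}2q^{2m}=3Y_2^4$. If neither is, \eqref{d} leaves three planar skeletons: the path, the 4-cycle, and a 2-cycle with a leaf on either side. They give $q^4Y_2^3$, $\frac14Y_2^4$ and $q^4Y_2^4$. The total for order two is
\[
\tfrac32T_{11}(q^2)+\tfrac12\big(\tfrac72Y_2^4+q^4Y_2^3+q^4Y_2^4\big) \ ,
\]
which is the second term of \eqref{A4}.

For $(2,4,4)$, $\ell=4$ and $\varepsilon=2$. One colour occupies the two points of order four and the other the point of order two. We get $\frac12\sum_m(m-1)q^{4m}$, which is the third term.

\subsection{Exchanges}
An exchange $\gamma$ acts on the torus with finite order and reverses the orientation. It is an isometry of some flat metric, so $h=\gamma^2$ is a translation. As there are two white vertices, $h$ has order $\ell=1$ or $2$.

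We shall use \eqref{R} at $v=1$, $z=z_1=0$ and $N_k=N$, where it reads
\begin{equation}\label{closed}
\CR=\sum_\mu J_\mu\,s_{2\mu}(p) \ , \qquad J_\mu=\prod_{(i,j)\in\mu}(N+2j-i-1) \ .
\end{equation}

\paragraph{The Case $\ell=2$:}
In the notation of Section \ref{s:minus}, $\pi$ is a single cycle of length $2k$, all holonomies vanish, and genus one means $k-1$ loops. Such a theory is connected. Otherwise $\gamma$ would permute its two components and $h$ would preserve each, whereas $h$ exchanges the two white vertices. Forcing a holonomy to vanish replaces its Fourier coefficients by $\frac12$, and the sign \eqref{sign} is $+1$. So each of the two labels contributes $2^k\cdot2^{-k}=1$. By \eqref{closed}, the weighted number of pairs $(\pi,r)$ is $[N^{k-1}]J_{(k)}/2k=(k-1)/2$. The total is $\sum_k(k-1)q^{4k}$, the second term of \eqref{B4}.

\paragraph{The Case $\ell=1$:}
Now $(\pi,r)=(\sigma,\gamma)$. Draw a disc for each of the two cycles of $\pi$, a half-twisted band for each of the $k$ arcs of $r$, and a leg for each fixed point. A band joins the corners preceding $i$ and $ri$, and also the corners following them. So the faces without legs are the loops of $(r,r')$, and there is one path for each leg. Thus
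\[
E=2k+{\rm legs} \ , \qquad G=2\,{\rm loops}+{\rm legs} \ .
\]
The condition $E-G=4$ says that the number of faces containing legs equals the Euler characteristic of the closed surface defined by the discs and bands. This number is 2, 1 or 0. The theory is connected unless $r$ exchanges the two cycles of $\pi$, which rules out exactly the orientable surface with no legs. A band from a disc to itself is a one-sided curve. Placing at least one leg in a face with $j$ corners gives a factor $\varphi_j=(1-q)^{-j}-1$.

{\em The sphere.} There are $k$ parallel bands between the discs, with weight $1/2k$, and we choose two faces to carry legs. A vertex is short only if $k=2$ and all legs are on one disc. The contribution is
\begin{equation}\label{b1}
\tfrac14Y_2^2\varphi_2^2-\tfrac12q^4Y^2 \ .
\end{equation}

{\em The projective plane.} Any two one-sided curves meet, so only one disc has bands to itself, say $i\geq1$ of them. They cut the surface into $i$ two-sided regions. The second disc lies in one of these. Its $j\geq1$ bands all end in the same corner, because a cycle of two half-twisted bands is two-sided. So there is one graph for each $(i,j)$, and it has no automorphisms. It has $i-1$ two-sided faces on the first disc, $j-1$ two-sided faces between the discs, and one four-sided face with a single corner on the second disc. The second disc needs at least $3-j$ legs. Placing the legs in each kind of face in turn gives
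\begin{equation}\label{b2}
q^4Y_2^3\varphi_2+Y_2\big(Y_2^2\varphi_2-q^4Y\big)+Y_2\Big(q^4Y_2\varphi_4+\frac{q^4+q^5}{(1-q)^4}\Big) \ .
\end{equation}

{\em The Klein bottle.} There are no legs and $k-2$ faces, each with an even number of sides. Collapsing two-sided faces leaves 3 or 4 bands. So, before degrees are restricted, the count is a combination of $Y_2^3$ and $Y_2^4$. We fix it from \eqref{closed}. Put $\hat p_a=p_a/a$ and drop cubic and higher terms in $p$. Giambelli's formula gives
\begin{align*}
s_{(m)}&=\hat p_m+\tfrac12\sum_{a+b=m}\hat p_a\hat p_b \ ,\\
s_{(2\mu_1,2\mu_2,2^i)}&=\hat p_{2\mu_1+i}\,\hat p_{2\mu_2+i}-\hat p_{2\mu_1+i+1}\,\hat p_{2\mu_2+i-1}\qquad(\mu_2\geq1) \ ,
\end{align*}
and the other non-constant $s_{2\mu}$ vanish to this order. For $a+b=2k\geq6$, the coefficient of $p_ap_bN^{k-2}$ in $\log\CR$ is then as follows:
\[
\begin{array}{c|ccccc}
(a,b)&(2k-1,1)&(2k-2,2)&(3,3)&(5,3)&(4,4)\\ \hline
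\mbox{coefficient}&(k-1)(k-2)&k^2-4k+\frac72&\frac23&2&\frac{15}8
\end{array}
\]
The totals for $k=3,4$ are $\frac{19}6$ and $\frac{107}8$. The orientable graphs, counted by $\frac12T_{11}(q^2)$, account for $\frac16$ and $\frac58$. This leaves $3Y_2^3+\frac{15}4Y_2^4$. Removing the graphs with a short vertex, which are the first two columns, gives
\begin{equation}\label{b3}
3Y_2^3+\tfrac{15}4Y_2^4-\sum_{k\geq3}\big(2k^2-7k+\tfrac{11}2\big)q^{2k}
=\frac{q^6(2+5q^2+10q^4-2q^6)}{4(1-q^2)^4} \ .
\end{equation}
The sum of \eqref{b1}, \eqref{b2} and \eqref{b3} is the first term of \eqref{B4}.

\end{document}
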